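\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage{thm-restate}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Low-Stretch Spanning Trees\\
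via a First-Moment Analysis of Perturbed Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\gamma$-approximate low-stretch spanning tree (LSST) of a weighted graph is a
random spanning tree in which each distance grows by an expected factor of at most
$\gamma$. Dorkofikis, Haeupler, Probst Gutenberg, Roeyskoe, Sulser and Z\"ocklein
recently found a random increase of the edge weights, of expected relative size
$\varepsilon$, after which the shortest-path tree from any fixed root is an
$\Otil(1/\varepsilon)$-approximate LSST. Much of their proof goes into showing that,
with high probability, the increase roughly preserves the diameter bound of every
cluster in a hierarchy of low-diameter decompositions.

We give a short, self-contained proof of their theorem that bounds no perturbed
diameter and uses no concentration inequality. It rests on the fact that the vertex
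of a cluster nearest to the root is independent of the perturbation inside that
cluster.

The proof also lowers the stretch guarantee of the associated near-linear-time
algorithm from $O(\log^5 n)$ to $O(\log^4 n)$.
\end{abstract}

\section{Introduction}

Many graph problems are easy on trees, which makes it useful to have a spanning tree
whose distances resemble those of the whole graph. Such trees are used, for example,
in fast Laplacian solvers \cite{ST04a} and in almost-linear-time algorithms for
min-cost flow \cite{CKL22}.

\begin{definition}[Low-Stretch Spanning Tree]
A random spanning tree $T$ of a weighted undirected graph $G=(V,E,w)$ is a
\emph{randomized $\gamma$-approximate low-stretch spanning tree} if
\[
  \E[\dist_T(u,v)] \le \gamma \dist_G(u,v) \qquad \text{for all } u,v\in V.
\]
\end{definition}

\paragraph{Direct Constructions.}
The problem goes back to Alon, Karp, Peleg and West \cite{AKPW95}. Polylogarithmic
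stretch was first reached in \cite{EEST08} and then improved in \cite{ABN08,AN12},
and a recent preprint of Hajiaghayi \cite{Haj26} obtains the optimal $O(\log n)$ in
polynomial time. These polylogarithmic bounds come from star and petal
decompositions, whose clusters are shaped so that they can be joined into a tree
without moving any vertex much farther from the root.

\paragraph{Perturbed Shortest-Path Trees.}
Dorkofikis et al.\ \cite{DHP26} took another route, in the spirit of smoothed
analysis \cite{ST04b}. They perturb the weights slightly, without looking at the
root, and run Dijkstra's algorithm. They prove that the resulting tree has
polylogarithmic stretch. The algorithm takes a few lines to state. Its analysis,
which is the only one we know of, needs a rerouting argument, a martingale
inequality, and an induction over distance scales with a Chernoff bound in each step.
This leads to the following question:
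\begin{center}
\emph{Can the stretch of a perturbed shortest-path tree be bounded\\
by computing expectations alone?}
\end{center}

\subsection{Our Contribution}

We show that it can. The following is the main theorem of \cite{DHP26}, which is
stated there for $\varepsilon\in[1/n,1]$ and with the bound $\Otil(1/\varepsilon)$.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For every connected graph $G=(V,E,w)$ with polynomially bounded positive integer
weights and every $\varepsilon\in(0,1]$, there is a random
$\Delta\colon E\to\mathbb{R}_{\ge0}$ with the following properties. Each edge has
$\E[\Delta(e)]\le\varepsilon w(e)$. For all $r,u,v\in V$ with $u\ne v$, the
shortest-path tree $\tT_r$ of $\tG=(V,E,w+\Delta)$ from $r$ has
\[
  \E\left[\frac{\dist_{\tT_r}(u,v)}{\dist_{\tG}(u,v)}\right]
  \le \frac{\E[\dist_{\tT_r}(u,v)]}{\dist_G(u,v)}
  = O\left(\frac{\log^4 n}{\varepsilon}\right).
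\]
\end{restatable}

We also recover the algorithmic theorem of \cite{DHP26}. Its stated stretch is
$O(\log^5 n)$, and the proof there gives $O(\log^5 n/(\log\log n)^2)$.

\begin{restatable}{theorem}{algthm}\label{thm:alg}
On connected graphs with polynomially bounded positive integer weights, a random
perturbation followed by one run of Dijkstra's algorithm yields a randomized
$O(\log^4 n)$-approximate low-stretch spanning tree in $\Otil(m)$ total time.
\end{restatable}

Our proofs invoke no outside result on decompositions or embeddings. The paper
\cite{DHP26} also treats the decomposition of \cite{MPX13} and proves
high-probability bounds on perturbed distances. Neither theorem requires these, and
we do not reprove them.

\subsection{Technical Overview}

\paragraph{The Perturbation.}
We keep the design of \cite{DHP26}. We split the graph recursively into balls, of
radius less than $2^\ell$ on level $\ell$. Each edge between two level-$\ell$
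clusters receives a random penalty of order $\varepsilon2^\ell/\log^2 n$. In our
version the radii and the penalties come from one bounded distribution, so there are
no failure events to track.

\paragraph{Why Diameters Were Needed.}
Fix a root $r$ and an edge $e=(u,v)$. The argument of \cite{DHP26} has two parts.
First, if $u$ and $v$ have no common ancestor in a cluster containing both, then two
ways of entering that cluster are almost tied, and the penalties make this unlikely.
Second, a common ancestor in the cluster is close to $u$ and $v$, provided that the
cluster still has small diameter after the perturbation. The second part is the
harder one, because cuts are strongly correlated. It occupies Sections~3 and~4 of
\cite{DHP26}.

\paragraph{Increments in Place of Diameters.}
Let $S_\ell$ be the union of the level-$\ell$ clusters of $u$ and $v$. We consider
the \emph{increment}
\[
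  g_\ell=\dist_{\tG}(r,S_\ell)-\dist_{\tG}(r,S_{\ell+1}).
\]
By telescoping, the tree distance between $u$ and $v$ is at most the perturbed weight
$\tw(e)$, plus $2g_\ell$ for each $\ell$ such that $S_\ell$ contains no common
ancestor. The near-tie argument bounds the probability of paying for level $\ell$ by
$\Otil(1/\varepsilon)\cdot\tw(e)/2^\ell$, using only penalties that barely affect
$g_\ell$. It therefore suffices to show
\[
  \E[\tw(e)\,g_\ell]=O(2^\ell w(e)).
\]
This is a statement about a single path. The increment is at most the distance to
$S_\ell$ from the vertex $x^*$ of $S_{\ell+1}$ nearest to $r$, and $x^*$ \emph{does
not depend on the weights inside $S_{\ell+1}$}. So we may fix a path of length
$O(2^\ell)$ from $x^*$ to $e$ before those weights are drawn, and apply linearity of
expectation to its edges. Two edges can be strongly correlated only through a ball
that cuts both. Until the path touches $S_\ell$, none of its edges is cut by the ball
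that cuts $e$.

\paragraph{Sources of the Ingredients.}
The perturbation scheme and the link between common ancestors and near-ties are due
to \cite{DHP26}. Stopping the path at $S_\ell$ is what remains of their shortcutting
idea. Ball carving with truncated exponential radii is due to Bartal \cite{Bar96},
and Lemma~\ref{lem:one} is its usual analysis (see also \cite{Fil19}). To bound
near-ties, \cite{DHP26} adapts the memorylessness argument of \cite{MPX13}. We use
instead the threshold argument from the isolation lemma \cite{MVV87}, as in the
winner-gap bound of Beier and V\"ocking \cite{BV04}. The new step is to pass to the
increments and to bound them in Lemma~\ref{lem:increment}.

\section{Preliminaries}

\paragraph{Basic Notation.}
Throughout, $G=(V,E,w)$ is simple and connected, with $n\ge2$ vertices in a fixed
order, $m$ edges, and weights in $[1,W]$. The closed ball of radius $R$ around $c$ in
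a graph $H$ is $B_H(c,R)$. For $S\subseteq V$, we write $G[S]$ for the induced
subgraph, $\delta(S)$ for the set of edges of $G$ with exactly one endpoint in $S$,
and $\dist(x,S)=\min_{y\in S}\dist(x,y)$. Each vertex of a rooted tree counts as its
own ancestor. Given $\varepsilon\in(0,1]$, we set
\[
  L\coloneqq\lceil\log_2(nW)\rceil,\qquad
  \lambda\coloneqq\ln(1+n^2),\qquad
  \sigma\coloneqq\frac{\varepsilon}{4\lambda L}\le\frac14 .
\]

\paragraph{The Truncated Exponential Distribution.}
Let $\cZ$ be the distribution on $(0,1]$ with distribution function
$F(z)=(\exp(\lambda z)-1)/n^2$ for $0\le z\le1$. One inequality about $\cZ$ will
bound the probabilities of both cuts and near-ties.

\begin{observation}\label{obs:hazard}
If $Z\sim\cZ$, then for all $\theta\in\mathbb{R}$ and $t\ge0$,
\[
  \Prob(\theta-t\le Z\le\theta)\le\lambda t\,\bigl(\Prob(Z\le\theta)+n^{-2}\bigr).
\]
\end{observation}

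\begin{proof}
The density equals $\lambda(F(z)+n^{-2})$ on $(0,1]$ and vanishes elsewhere. At every
$z\le\theta$ it is therefore at most $\lambda(\Prob(Z\le\theta)+n^{-2})$.
\end{proof}

\section{Weight Preserving Hierarchies}

Algorithm~\ref{alg:perturb} defines the perturbation. This section shows that it
preserves edge weights in expectation. We write $\tw=w+\Delta$ and $\tG=(V,E,\tw)$.

\begin{algorithm}[ht]
\caption{\textsc{Perturb}($G$, $\varepsilon$)}\label{alg:perturb}
\DontPrintSemicolon
$\cC_L\gets\{V\}$\;
\For{$\ell=L-1,\dots,0$}{
  $\cC_\ell\gets\emptyset$\;
  \For{$C\in\cC_{\ell+1}$, in order of creation}{
    $U\gets C$\;
    \While{$U\ne\emptyset$}{
      $c\gets$ the first vertex of $U$\;
      $B\gets B_{G[U]}\bigl(c,\,2^\ell(1-Z)\bigr)$ for a fresh sample $Z\sim\cZ$\;
      $\cC_\ell\gets\cC_\ell\cup\{B\}$ and $U\gets U\setminus B$\;
    }
  }
}
Draw fresh independent samples $Z_{f,\ell}\sim\cZ$ for all $f\in E$ and $0\le\ell<L$\;
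\For{$f\in E$}{
  $\ell_f\gets$ the largest $\ell$ such that $\cC_\ell$ separates the endpoints of $f$\;
  $\Delta(f)\gets\sum_{\ell=0}^{\ell_f}\sigma2^\ell Z_{f,\ell}$\;
}
\Return{$\Delta$}\;
\end{algorithm}

The partitions $\cC_L,\dots,\cC_0$ are nested. Every cluster $C\in\cC_\ell$ has
$\diam(G[C])\le2^{\ell+1}$, since a ball contains the shortest paths from its center
to its vertices and since $\diam(G)\le2^L$. The radii on level $0$ are less than $1$,
so $\cC_0$ consists of singletons. Hence $\ell_f$ is defined, and every edge receives
a continuous random term of its own. Almost surely, then, paths with different edge
sets have different lengths in $\tG$. We ignore null events from now on, so shortest
paths in $\tG$ are unique.

We say that an edge $f$ is \emph{cut} by the first ball of the execution that
contains exactly one of its endpoints. That ball has level $\ell_f$, and
\[
  \tw(f)\le\hw(f)\coloneqq w(f)+2\sigma2^{\ell_f}.
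\]
The value $\hw(f)$ is known as soon as $f$ is cut. A \emph{history} is an initial
segment, possibly empty, of a sequence of balls that the algorithm can produce.

\begin{lemma}[One Edge]\label{lem:one}
If the history $\cH$ does not cut $f$, then
$\E[\hw(f)\mid\cH]\le(1+\varepsilon)w(f)\le2w(f)$.
\end{lemma}

\begin{proof}
Call the carving of a ball a \emph{trial} if both endpoints of $f$ are still in $U$,
and call the trial a \emph{hit} if the ball contains at least one of them. Only a hit
can cut $f$.

Consider a trial on level $\ell$ after $\cH$, conditioned on all earlier balls. Let
$d$ be the distance in $G[U]$ from $c$ to the nearer endpoint of $f$. We may assume
$d<\infty$, as there is no hit otherwise. The trial is a hit exactly when
$Z\le\theta\coloneqq1-d/2^\ell$. To cut $f$, the radius must also be less than
$d+w(f)$, which means $Z>\theta-w(f)/2^\ell$. By Observation~\ref{obs:hazard}, the
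expected contribution of the trial to $\hw(f)-w(f)$ is at most
\[
  2\sigma2^\ell\cdot\frac{\lambda w(f)}{2^\ell}\bigl(\Prob(\text{hit})+n^{-2}\bigr)
  =2\sigma\lambda w(f)\bigl(\Prob(\text{hit})+n^{-2}\bigr).
\]
Each level has at most one hit and at most $n$ trials. The expected total is
therefore at most $2\sigma\lambda w(f)\cdot2L=\varepsilon w(f)$.
\end{proof}

Because the lemma holds after any history, it can be applied twice in a row. Let
$I_{e,f}$ be the indicator that $e$ and $f$ are cut by different balls.

\begin{lemma}[Two Edges]\label{lem:two}
If the history $\cH$ does not cut $f$, then for every edge $e$,
\[
  \E[\hw(e)\,\hw(f)\,I_{e,f}\mid\cH]\le6\,w(f)\,\E[\hw(e)\mid\cH].
\]
\end{lemma}

\begin{proof}
Extend $\cH$ until at least one of $e,f$ has been cut. This takes no steps if $\cH$
already cuts $e$. If both edges are now cut, then $I_{e,f}=0$. Otherwise $\hw$ is
known for one of them, and Lemma~\ref{lem:one} applies to the other. The left-hand
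side is thus at most
\[
  2w(f)\,\E[\hw(e)\mid\cH]+2w(e)\,\E[\hw(f)\mid\cH].
\]
In the second term, use $\E[\hw(f)\mid\cH]\le2w(f)$ and $w(e)\le\E[\hw(e)\mid\cH]$.
\end{proof}

\section{Increments Between Consecutive Levels}

In this section and the next, fix a root $r$ and an edge $e=(u,v)$. Let $S_\ell$ be
the union of the one or two clusters of $\cC_\ell$ that contain $u$ or $v$, so that
\[
  \{u,v\}=S_0\subseteq S_1\subseteq\dots\subseteq S_L=V.
\]
Put $h_\ell\coloneqq\dist_{\tG}(r,S_\ell)$, and for $0\le\ell<L$ put
$g_\ell\coloneqq h_\ell-h_{\ell+1}\ge0$. The next lemma takes the place of diameter
preservation.

\begin{lemma}[Increments]\label{lem:increment}
For $0\le\ell<L$, we have $\E[\tw(e)\,g_\ell]\le58\cdot2^\ell w(e)$.
\end{lemma}

\begin{proof}
Condition on the history $\cH$ consisting of all balls on levels above $\ell$. This
fixes $S\coloneqq S_{\ell+1}$. For each $x\in S$, fix a path $P_x$ from $x$ to $u$ or
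$v$ that stays in one cluster of $\cC_{\ell+1}$ and has $w(P_x)\le4\cdot2^\ell$. No
edge of $P_x$ is cut by $\cH$. We claim that
\begin{equation}\label{eq:walk}
  \dist_{\tG}(x,S_\ell)\le Y_x\coloneqq5\cdot2^\ell+\sum_{f\in P_x}\hw(f)\,I_{e,f}.
\end{equation}
To see this, follow $P_x$ until it first reaches $S_\ell$. The last edge used, if
any, has perturbed weight at most $4\cdot2^\ell+2\sigma2^\ell\le5\cdot2^\ell$. Each
earlier edge $f$ has both endpoints outside $S_\ell$. The ball that cuts $f$ has
level at most $\ell$, so it lies within the level-$\ell$ cluster of one of these
endpoints. It therefore contains neither $u$ nor $v$, and $I_{e,f}=1$. This proves
\eqref{eq:walk}. By Lemma~\ref{lem:two}, every fixed $x\in S$ satisfies
\begin{equation}\label{eq:fixed}
  \E[\hw(e)\,Y_x\mid\cH]
  \le\bigl(5\cdot2^\ell+6w(P_x)\bigr)\,\E[\hw(e)\mid\cH]
  \le29\cdot2^\ell\,\E[\hw(e)\mid\cH].
\end{equation}

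Now let $x^*$ be the vertex of $S$ nearest to $r$ in $\tG$. The triangle inequality
gives $g_\ell\le\dist_{\tG}(x^*,S_\ell)\le Y_{x^*}$. To find $x^*$, it suffices to
compare the paths from $r$ that meet $S$ only in their last vertex. These paths use
no edge of $G[S]$, and the edges of $\delta(S)$ are already cut by $\cH$. Given
$\cH$, the vertex $x^*$ is thus determined by the samples $Z_{f,j}$ and the balls
carved later \emph{outside} $S$. On the other hand, $\hw(e)$ and all the $Y_x$ are
determined by the balls carved later \emph{inside} $S$. Different clusters of
$\cC_{\ell+1}$ are subdivided independently, so given $\cH$, the vertex $x^*$ is
independent of $\bigl(\hw(e),(Y_x)_{x\in S}\bigr)$. With \eqref{eq:fixed}, this gives
\[
  \E[\tw(e)\,g_\ell\mid\cH]
  \le\sum_{x\in S}\Prob(x^*=x\mid\cH)\;\E[\hw(e)\,Y_x\mid\cH]
  \le29\cdot2^\ell\,\E[\hw(e)\mid\cH].
\]
Average over $\cH$, and use $\E[\hw(e)]\le2w(e)$ from Lemma~\ref{lem:one}.
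\end{proof}

\section{LSSTs From Small Increments}

Let $\tT$ be the shortest-path tree of $\tG$ from $r$, with weights $\tw$. This
section bounds the expected stretch of $e$ in $\tT$.

\begin{lemma}\label{lem:stretch}
We have
$\E[\dist_{\tT}(u,v)]\le\bigl(2+1920\,\lambda^2L^2/\varepsilon\bigr)\,w(e)$.
\end{lemma}

Write $d(y)\coloneqq\dist_{\tG}(r,y)$, and note that $|d(u)-d(v)|\le\tw(e)$. Let
$N_\ell$ be the event that $S_\ell$ contains no common ancestor of $u$ and $v$ in
$\tT$.

\begin{claim}\label{clm:telescope}
We have $\dist_{\tT}(u,v)\le\tw(e)+2\sum_{\ell=0}^{L-1}g_\ell\,\ind[N_\ell]$.
\end{claim}

\begin{proof}
Let $k$ be least such that $S_k$ contains a common ancestor $y$. It exists because
$r\in S_L$. Since $h_0=\min\{d(u),d(v)\}$ and $d(y)\ge h_k$,
\[
  \dist_{\tT}(u,v)\le d(u)+d(v)-2d(y)\le\tw(e)+2(h_0-h_k)
  =\tw(e)+2\sum_{\ell<k}g_\ell .
\]
The event $N_\ell$ occurs for every $\ell<k$.
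\end{proof}

Fix $\ell<L$. Each edge $f\in\delta(S_\ell)$ has $\ell_f\ge\ell$, so $\tw(f)$
includes the term $\sigma2^\ell Z_{f,\ell}$. Call these samples $Z_{f,\ell}$, for
$f\in\delta(S_\ell)$, \emph{free}. Let $\cR$ consist of the whole hierarchy and all
samples $Z_{f,j}$ that are not free. Given $\cR$, the free samples are independent
with law $\cZ$. Moreover, $\cR$ determines $\tw(e)$, because $e\notin\delta(S_\ell)$.
The next two claims say that the free samples make $N_\ell$ unlikely and have little
effect on $g_\ell$.

\begin{claim}\label{clm:tie}
We have $\Prob(N_\ell\mid\cR)\le4\lambda\tw(e)/(\sigma2^\ell)$.
\end{claim}

\begin{proof}
Assume $r\notin S_\ell$, since otherwise $N_\ell$ is impossible. For
$f\in\delta(S_\ell)$, let $A_f$ be the event that the tree path from $r$ to $u$ first
enters $S_\ell$ through $f$. Exactly one $A_f$ occurs, and there are at most $n^2$
edges. With $t\coloneqq2\tw(e)/(\sigma2^\ell)$, the claim therefore follows by
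summing over $f$ the inequality
\begin{equation}\label{eq:tie}
  \Prob(A_f\cap N_\ell\mid\cR)\le\lambda t\,\bigl(\Prob(A_f\mid\cR)+n^{-2}\bigr).
\end{equation}

By averaging, it is enough to prove \eqref{eq:tie} with all free samples other than
$Z\coloneqq Z_{f,\ell}$ fixed as well. Changing $Z$ shifts the lengths of all simple
$r$--$u$ paths through $f$ by the same amount. Hence the shortest such path $Q$ does
not depend on $Z$. Write its length as $a+\sigma2^\ell Z$, and let $b\le\infty$ be
the length of a shortest $r$--$u$ path that avoids $f$. If $Q$ does not exist, or
first enters $S_\ell$ through another edge, then $A_f$ is impossible. Otherwise $A_f$
is the event that $Z\le\theta\coloneqq(b-a)/(\sigma2^\ell)$.

Suppose that $A_f$ and $N_\ell$ both occur. Then the tree path from $r$ to $v$ avoids
$f$, or else the endpoint of $f$ in $S_\ell$ would be a common ancestor. Appending
$e$ to this path gives an $r$--$u$ walk that avoids $f$, so
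\[
  b\le d(v)+\tw(e)\le d(u)+2\tw(e)=a+\sigma2^\ell(Z+t).
\]
Thus $\theta$ is finite and $\theta-t\le Z\le\theta$. Observation~\ref{obs:hazard}
now gives \eqref{eq:tie}.
\end{proof}

\begin{claim}\label{clm:stable}
We have $g_\ell\le\E[g_\ell\mid\cR]+2^\ell$.
\end{claim}

\begin{proof}
For $j\in\{\ell,\ell+1\}$, the value $h_j$ is the least length of a path from $r$
that meets $S_j$ exactly in its last vertex. Such a path has at most one edge in
$\delta(S_\ell)$. Given $\cR$, each of $h_\ell$ and $h_{\ell+1}$ is therefore
confined to an interval of length $\sigma2^\ell$. Their difference is confined to an
interval of length $2\sigma2^\ell\le2^\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stretch}]
By Claims~\ref{clm:tie} and~\ref{clm:stable}, and because $\cR$ determines $\tw(e)$,
\[
  \E\bigl[g_\ell\,\ind[N_\ell]\bigr]
  \le\E\left[\bigl(\E[g_\ell\mid\cR]+2^\ell\bigr)\,
     \frac{4\lambda\tw(e)}{\sigma2^\ell}\right]
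  =\frac{4\lambda}{\sigma}
     \left(\frac{\E[\tw(e)\,g_\ell]}{2^\ell}+\E[\tw(e)]\right).
\]
By Lemmas~\ref{lem:increment} and~\ref{lem:one}, this is at most
$240\lambda w(e)/\sigma$. Summing over the $L$ levels in Claim~\ref{clm:telescope}
gives
\[
  \E[\dist_{\tT}(u,v)]\le\left(2+\frac{480\lambda L}{\sigma}\right)w(e)
  =\left(2+\frac{1920\lambda^2L^2}{\varepsilon}\right)w(e).\qedhere
\]
\end{proof}

\section{Proof of the Main Theorems}

\mainthm*

\begin{proof}
Let $\Delta=\textsc{Perturb}(G,\varepsilon)$. It is nonnegative and does not depend
on $r$. Lemma~\ref{lem:one}, applied to the empty history, gives
$\E[\Delta(e)]\le\varepsilon w(e)$. Given $r,u,v$, apply Lemma~\ref{lem:stretch} to
each edge of a shortest $u$--$v$ path in $G$. Since $\lambda,L=O(\log n)$, the
triangle inequality in $\tT_r$ yields
\[
  \E[\dist_{\tT_r}(u,v)]=O(\varepsilon^{-1}\log^4 n)\cdot\dist_G(u,v).
\]
The first inequality of the theorem holds because
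$\dist_{\tG}(u,v)\ge\dist_G(u,v)$.
\end{proof}

\algthm*

\begin{proof}
Run $\textsc{Perturb}(G,1)$, compute $\tT_r$ for a fixed vertex $r$, and output this
tree with the original weights. Restoring the weights only shortens paths, so
Theorem~\ref{thm:main} gives the stretch bound. Each ball is found by running
Dijkstra's algorithm from its center up to its radius, which scans only edges
incident to the ball. The balls of one level partition $V$, so a level takes
$O(m\log n)$ operations. A sample from $\cZ$ is $\ln(1+n^2\xi)/\lambda$ for $\xi$
uniform on $(0,1]$. The total is $O(m\log^2 n)$ operations on real numbers.

It suffices to carry these out with $O(\log n)$ bits. Suppose that each radius and
each $\tw(f)$ is computed with additive error at most $\eta$, and note that $\cZ$ has
density at most $2\lambda$. Distances in subgraphs of $G$ are integers, so the
hierarchy changes only if some radius is within $\eta$ of an integer. This has
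probability $O(\lambda\eta)$ for each of the at most $nL$ balls. If the hierarchy is
unchanged, the tree changes only if, for some vertex $y$ and edge $f$, the shortest
simple $r$--$y$ paths through $f$ and avoiding $f$ differ in length by at most
$2n\eta$. Over the choice of $Z_{f,0}$, this has probability
$O(\lambda n\eta/\sigma)$ for each pair $(y,f)$. For a suitable
$\eta=1/\mathrm{poly}(n)$, the output thus changes with probability at most $1/(nW)$.
Every spanning tree has stretch at most $nW$, so the expected stretch grows by at
most $1$.
\end{proof}

\end{document}
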